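\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hj}{\hat\jmath}

\title{Sharp eigenvalue estimates for the magnetic Dirac operator in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The magnetic Hijazi inequality of Branding, Ginoux and Habib bounds the eigenvalues of the magnetic Dirac operator by means of the Yamabe constant and the $L^n$-norm of the potential. We improve it on every closed spin manifold of even dimension $n\geq4$, obtain the optimal coefficients and describe the limiting case. In particular, a potential $\eta$ with a zero mode satisfies $\|\eta\|_{L^n}^2\geq\frac{n-1}{4(n-2)}Y(M,[g])$, and Hopf manifolds achieve equality. On the two-sphere we find the best lower bound for the first eigenvalue when the area and the $L^2$-norm of the potential are prescribed.
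\end{abstract}

\maketitle

\section{Introduction}

A charged particle of spin $\frac12$ moving in a magnetic potential $\eta$ is governed by the \emph{magnetic Dirac operator} $D^\eta=D+i\eta\cdot$. The potential can move an eigenvalue all the way to zero, and one would like to know how large it must be to do so. For such \emph{zero modes} on $\RR^n$, Frank and Loss \cite{FL2} proved a lower bound on $\|\eta\|_{L^n}$ which is attained precisely when $n$ is odd. Reu\ss{} \cite{Reuss} extended it to closed spin manifolds, and Wang and Zhang \cite{WZ1} classified the limiting manifolds. Branding, Ginoux and Habib \cite[Theorem 3.2]{BGH} combined this bound with Hijazi's inequality \cite{Hijazi}. They showed that, for $n\geq3$ and nonnegative Yamabe constant $Y(M,[g])$, every eigenvalue $\lambda^\eta$ of $D^\eta$ satisfies
\begin{equation}\label{eq:BGH}
|\lambda^\eta|\Vol(M,g)^{\frac1n}\geq\sqrt{\frac{n}{4(n-1)}Y(M,[g])}-\|\eta\|_{L^n}.
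\end{equation}
They also extended B\"ar's inequality \cite{Baer92} on surfaces, using the $L^\infty$-norm of $\eta$. Odd-dimensional spheres with their Hopf fields show that \eqref{eq:BGH} is optimal for odd $n$. For even $n$, equality forces $\eta=0$.\\

In this article, we find the optimal coefficient in all even dimensions $n\geq4$. With no further assumption on the manifold or on the eigenspinor, we prove that
\[
|\lambda^\eta|\Vol(M,g)^{\frac1n}\geq\sqrt{\frac{n}{4(n-1)}Y(M,[g])}-\frac{\sqrt{n(n-2)}}{n-1}\,\|\eta\|_{L^n}.
\]
For zero modes this reads $\|\eta\|^2_{L^n}\geq\frac{n-1}{4(n-2)}Y(M,[g])$, which improves the bounds of \cite{FL2,Reuss,WZ1}. When $\eta\neq0$, the limiting manifolds are conformally covered by cylinders over Einstein Sasakian manifolds. In dimension two we replace the magnetic B\"ar inequality by a bound which is positive and sharp for every value of $\|\eta\|_{L^2}$.\\

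The closest earlier result is due to Julio-Batalla \cite{JB1}. On a Riemannian product of positive scalar curvature, with factors of dimensions $n_1\leq n_2$, he obtained the constant $\frac{n_2}{4(n_2-1)}$ for those zero modes whose length satisfies a monotonicity condition. He also pointed out the example of a circle times an odd sphere. Without magnetic field, the constant $\frac{n-1}{4(n-2)}$ is known from the estimates of Alexandrov, Grantcharov and Ivanov \cite{AGI} and of Moroianu and Ornea \cite{MO}, which require a parallel one-form resp.\ a harmonic one-form of constant length. Here the parity of the dimension alone produces it. Bounds for zero modes in terms of $\|d\eta\|_{L^{n/2}}$ form a separate problem, see \cite{FL1,JB2,WZ2,WZ3}. The splitting into half-spinors is exploited for that problem in \cite{WZ3}.\\

The paper is organized in the following way. Section \ref{s:review} fixes the notation and rewrites the Schr\"odinger-Lichnerowicz formula for spinors of unit length. Section \ref{s:integral} contains the two estimates where parity enters. In dimensions $4$ and $6$ we use that half-spinors are pure, see Proposition \ref{p:low}. This fails for $n\geq8$. There we use a second divergence identity, built from the Dirac current, together with the fact that a skew-symmetric matrix has even rank, see Proposition \ref{p:high}. The resulting estimate is strongest when the eigenvalue and the potential have the same size, and Lemma \ref{l:trade} allows us to reach that situation even from a zero mode. The eigenvalue estimates and the limiting case are the subject of Section \ref{s:estimates}, see Theorems \ref{t:main} and \ref{t:surface}. Their sharpness is checked on explicit examples in Section \ref{s:examples}.

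\section{Review and preliminary identities}\label{s:review}

In this section, we collect the tools which do not depend on the parity of the dimension. For the basic properties of $D^\eta$, see \cite[Sec.~2]{BGH}.\\

Let $(M^n,g)$ be a closed connected Riemannian spin manifold with scalar curvature $S$. We identify vectors with one-forms and denote by $\{e_k\}$ a local orthonormal frame, with $X_k=g(X,e_k)$ and $\nabla_k=\nabla_{e_k}$. We write $(\cdot,\cdot)$ for the \emph{real part} of the Hermitian product on $\Sigma M$, and orthogonality of spinors always refers to it. For a vector $X$ we put $\hat X:=iX\cdot$. This endomorphism is Hermitian and $\hat X\hat Y+\hat Y\hat X=2g(X,Y)$. If $|\varphi|=1$, each of the families $\{e_k\cdot\varphi\}$ and $\{\hat e_k\varphi\}$ is orthonormal. We set $s:=\frac1{n-1}$ and, for $n\geq3$,
\[
\gamma:=\frac1{n(n-2)},\qquad c_n:=\frac{\sqrt{n(n-2)}}{n-1},\qquad\text{so that}\quad c_n^2=1-s^2=\frac1{1+\gamma}=\frac{n}{n-1}(1-s).
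\]
With $A:=-\eta$, the eigenvalue equation for $D^\eta$ becomes
\begin{equation}\label{eq:main}
D\psi=\lambda\psi+\hat A\psi .
\end{equation}
We write $a:=|A|$. The field $A$ is smooth, but it will be useful to let $\lambda$ be a real Lipschitz function. We call a spinor field $\psi\not\equiv0$ \emph{admissible} if it belongs to $W^{2,q}$ for all $q<\infty$ and $|D\psi|\leq C|\psi|$ for some constant $C$. By elliptic regularity, nontrivial solutions of \eqref{eq:main} are admissible. We let $M_\psi:=\{\psi\neq0\}$. Identities involving second derivatives are understood almost everywhere.

On $M_\psi$ we put $\varphi:=\psi/|\psi|$, and we define a vector field $b$ and spinors $\zeta,\rho_k$ by
\begin{equation}\label{eq:decomp}
D\varphi=b\cdot\varphi+\zeta,\quad \zeta\perp TM\cdot\varphi,\qquad \rho_k:=\nabla_k\varphi+s\,\Omega_k\varphi,\quad \Omega_k:=e_k\cdot b\cdot{}+b_k .
\end{equation}
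Then
\[
\delta:=\frac{D\psi}{|\psi|}=B\cdot\varphi+\zeta,\qquad B:=b+\nabla\log|\psi|,\qquad |\delta|^2=|B|^2+|\zeta|^2,
\]
so $B$ and $\zeta$ are bounded. Decompositions of this kind underlie the refined Kato inequality, see \cite{CGH,FL1} and \cite[Sec.~3]{WZ3}. One may view $\rho$ as the derivative of $\varphi$ for a Weyl connection, compare \cite{Moroianu}.

\begin{lemma}\label{l:riccati}
We have $\rho_k\perp\varphi$, $\sum_ke_k\cdot\rho_k=\zeta$ and, with $|\rho|^2:=\sum_k|\rho_k|^2$,
\begin{equation}\label{eq:riccati}
\frac S4+\dv b-(1-s)|b|^2=|\zeta|^2-|\rho|^2\leq\frac{n-1}{n}|\zeta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims hold because $\Omega_k$ is skew-Hermitian and $\sum_ke_k\cdot\Omega_k=-(n-1)b\cdot$. They imply $|\zeta|^2\leq n|\rho|^2$ and $\sum_k(\rho_k,\Omega_k\varphi)=-(\zeta,b\cdot\varphi)=0$, hence $|\nabla\varphi|^2=|\rho|^2+s|b|^2$. Let $\Xi_k:=\nabla_k\varphi+e_k\cdot D\varphi$. By the Schr\"odinger-Lichnerowicz formula, every spinor field $\Phi$ satisfies
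\begin{equation}\label{eq:SL}
\dv\Big(\sum_k(\Xi_k,\Phi)e_k\Big)=\frac S4(\varphi,\Phi)+\sum_k(\Xi_k,\nabla_k\Phi).
\end{equation}
For $\Phi=\varphi$ this reads $-\dv b=\frac S4+|\nabla\varphi|^2-|D\varphi|^2$, which is \eqref{eq:riccati}.
\end{proof}

For $n\geq3$ we consider
\[
\E(f):=\int_M\Big(\frac{n-1}{n-2}|df|^2+\frac S4f^2\Big)d\mu_g,\qquad Y(M,[g])=4\inf_{f\in H^1\setminus\{0\}}\frac{\E(f)}{\|f\|^2_{L^{2n/(n-2)}}}.
\]
A \emph{Yamabe metric} is one for which the constant functions realize this infimum. The next lemma takes care of the zeros of $\psi$.

\begin{lemma}\label{l:integrate}
Let $\psi$ be admissible and $F=e^h|\psi|$, where $h$ is a bounded $C^1$ function on $M_\psi$. Let $W$ be a vector field on $M_\psi$, locally of class $W^{1,q}$ for all $q<\infty$, such that $G:=W+\nabla\log F$ is bounded. Assume that
\[
\frac S4+\dv W+(1-s)\big(|G|^2-|W|^2\big)\leq U
\]
on $M_\psi$, for a function $U$ which is bounded above. If $n\geq3$, then $f:=F^{1-s}$, extended by zero, lies in $H^1(M)$ and $\E(f)\leq\int_{M_\psi}Uf^2d\mu_g$. If $n=2$, then $\int_{M_\psi}\frac S4\,d\mu_g\leq\int_{M_\psi}U\,d\mu_g$.
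\end{lemma}

\begin{proof}
In both cases let $f=F^{1-s}$ on $M_\psi$. The assumption is equivalent to
\[
\dv(f^2W)+(1-s)f^2|\nabla\log F|^2+\frac S4f^2\leq Uf^2 .
\]
Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Then $\chi_k:=\chi(k+\log F)$ has compact support in $M_\psi$, and
\[
\int\chi_k\dv(f^2W)=\int\chi'(k+\log F)f^2\,g(\nabla\log F,\nabla\log F-G)\geq-\frac14\int\chi'(k+\log F)f^2|G|^2 .
\]
The last integral tends to $0$ as $k\to\infty$ by dominated convergence. Monotone convergence gives
\[
\int_{M_\psi}\Big((1-s)f^2|\nabla\log F|^2+\frac S4f^2\Big)d\mu_g\leq\int_{M_\psi}Uf^2d\mu_g .
\]
For $n=2$ this is the claim. For $n\geq3$ the first term of the integrand is $\frac{n-1}{n-2}|df|^2$, and $f$ is the limit in $H^1(M)$ of $(f-\varepsilon)_+$ as $\varepsilon\to0$.
\end{proof}

For $n\geq3$, the choice $W=b$, $F=|\psi|$ gives the classical test function $f_0:=|\psi|^{\frac{n-2}{n-1}}$, also used in \cite{FL2,BGH}, and
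\begin{align}
\E(f_0)&\leq\int_{M_\psi}\big((1-s)|B|^2+|\zeta|^2-|\rho|^2\big)f_0^2\,d\mu_g\label{eq:basic0}\\
&\leq(1-s)\int_{M_\psi}\big(|\delta|^2+\gamma|\zeta|^2\big)f_0^2\,d\mu_g\ \leq\ \frac{n-1}n\int_{M_\psi}|\delta|^2f_0^2\,d\mu_g.\label{eq:basic}
\end{align}

\begin{lemma}\label{l:holder}
Assume $n\geq3$ and $Y(M,[g])>0$. Let $f_i\in H^1(M)\setminus\{0\}$ be finitely many nonnegative functions and $V\geq0$ a bounded function with $\sum_i\E(f_i)\leq\int_MV\sum_if_i^2\,d\mu_g$. Then $Y(M,[g])\leq4\|V\|_{L^{n/2}}$. In case of equality, the assumed inequality is an equality, each $f_i$ is a smooth positive minimizer of the Yamabe functional, and $V$ is a positive multiple of $f_i^{4/(n-2)}$.
\end{lemma}

\begin{proof}
Apply H\"older's inequality to each $\int_MVf_i^2d\mu_g$. For the equality case, recall that nonnegative minimizers are smooth and positive \cite{LP}.
\end{proof}

The last lemma is an instance of the Birman-Schwinger principle. We shall use it to turn a part of the magnetic potential into a scalar one.

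\begin{lemma}\label{l:trade}
Let $A'$ be a smooth vector field and $w\geq0$ a Lipschitz function. If some smooth $\psi\not\equiv0$ satisfies $|(D-\hat A')\psi|\leq w|\psi|$, then $D\psi'=\mu w\psi'+\hat A'\psi'$ has a nontrivial solution for some $\mu\in[-1,1]$.
\end{lemma}

\begin{proof}
If $T:=D-\hat A'$ has a kernel, take $\mu=0$. Otherwise $K:=w^{1/2}T^{-1}w^{1/2}$ is compact and self-adjoint on $L^2$. Write $T\psi=w^{1/2}\chi$ with $|\chi|\leq w^{1/2}|\psi|$. Then $\chi\neq0$ and $K\chi=w^{1/2}\psi$, so $\|K\|\geq1$. Hence $K\chi'=\mu^{-1}\chi'$ for some $\chi'\neq0$ and $0<|\mu|\leq1$, and $\psi':=T^{-1}w^{1/2}\chi'$ is the required solution.
\end{proof}

\section{Integral estimates in even dimensions}\label{s:integral}

In this section, we sharpen \eqref{eq:basic} for solutions of \eqref{eq:main} when $n$ is even. The complex volume element $\omega$ then splits every spinor as $\psi=\psi_++\psi_-$, and \eqref{eq:main} becomes
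\begin{equation}\label{eq:chiral}
D\psi_\pm=\lambda\psi_\mp+\hat A\psi_\pm .
\end{equation}

\subsection{Dimensions four and six}
For $n\in\{2,4,6\}$, the spin group acts transitively on the unit sphere of each half-spin representation. Hence every nonzero half-spinor $\chi$ is pure, and $TM\cdot\chi$ is a complex subspace. In particular,
\begin{equation}\label{eq:pure}
\hat A\psi_\pm\in TM\cdot\psi_\pm .
\end{equation}
Thus $\zeta=0$ for a zero mode which is a half-spinor. When $\lambda\neq0$ the two halves are coupled, and we apply \eqref{eq:basic} to two unbalanced combinations of them.

\begin{proposition}\label{p:low}
Let $n\in\{4,6\}$, let $\psi\not\equiv0$ solve \eqref{eq:main} and let $\tau>0$. There are nonnegative functions $f_\pm\in H^1(M)\setminus\{0\}$ such that
\begin{equation}\label{eq:low}
\E(f_+)+\E(f_-)\leq(1-s)\int_MV(f_+^2+f_-^2)\,d\mu_g,\qquad V:=(1+\gamma+\tau)\lambda^2+\Big(1+\frac{1+\gamma}\tau\Big)a^2 .
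\end{equation}
If $\lambda$ is a nonzero constant and equality holds, then $|\psi_+|=|\psi_-|$ and $\psi_-\in TM\cdot\psi_+$ everywhere.
\end{proposition}

\begin{proof}
We set
\[
K:=\tau\ \text{ if }\tau\leq30,\qquad K:=\tfrac49\tau^2\ \text{ if }\tau>30,\qquad \kappa:=\sqrt{\tfrac{K}{1+K}} .
\]
The spinors $\chi^\pm:=\sqrt{1\pm\kappa}\,\psi_++\sqrt{1\mp\kappa}\,\psi_-$ are admissible, and we let $f_\pm:=|\chi^\pm|^{1-s}$. We estimate the middle integrand of \eqref{eq:basic} at a point of $M_\psi$, where by homogeneity we may assume $|\psi|=1$. Put
\[
u_\pm:=|\psi_\pm|,\quad\sigma:=u_+^2-u_-^2,\quad w:=2u_+u_-=\sqrt{1-\sigma^2},\quad N_\pm:=|\chi^\pm|^2=1\pm\kappa\sigma .
\]
Suppose $u_+u_-\neq0$ and define a vector $v$ by $u_+u_-v_k=(e_k\cdot\psi_+,\psi_-)$. The projection of $\psi_\mp$ onto $TM\cdot\psi_\pm$ has length $|v|u_\mp$. Let $\lambda_1:=|\lambda||v|$ and $\lambda_2:=(\lambda^2-\lambda_1^2)^{1/2}$. By \eqref{eq:chiral} and \eqref{eq:pure}, the spinor $D\psi_\pm$ is the sum of $B_\pm\cdot\psi_\pm$, where $|B_\pm|\leq a+\lambda_1u_\mp/u_\pm$, and of a spinor of length $\lambda_2u_\mp$ orthogonal to $TM\cdot\psi_\pm$. Therefore
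\begin{equation}\label{eq:Dchi}
|D\chi^\pm|^2\leq a^2N_\pm+2\lambda_1aw+\lambda^2N_\mp\leq a^2N_\pm+2|\lambda|aw+\lambda^2N_\mp .
\end{equation}
Minimizing $|D\chi^\pm-X\cdot\chi^\pm|^2$ over all vectors $X$, we find
\begin{align}
\operatorname{dist}(D\chi^\pm,TM\cdot\chi^\pm)^2&=\frac{1-\kappa^2}{N_\pm}u_+^2u_-^2|B_+-B_-|^2+\lambda_2^2N_\mp\notag\\
&\leq\frac{1-\kappa^2}{N_\pm}(\lambda_1+aw)^2+\lambda_2^2N_\mp\leq N_\mp\Big(\lambda^2+\frac{a^2}K\Big).\label{eq:dist}
\end{align}
The last step is the Cauchy-Schwarz inequality together with $1-\kappa^2+\kappa^2w^2=N_+N_-$. Since $D\chi^\pm$ depends only on the value of $\psi$ at the point, the outer bounds in \eqref{eq:Dchi} and \eqref{eq:dist} extend by continuity to $u_+u_-=0$.

Write $\kappa|\sigma|=\tanh T$ and
\[
m:=\frac{N_+^{-s}N_-+N_-^{-s}N_+}{N_+^{1-s}+N_-^{1-s}}=\frac{\cosh((1+s)T)}{\cosh((1-s)T)},\qquad d:=m-1\geq0 .
\]
Adding the inequalities \eqref{eq:basic} for $\chi^+$ and $\chi^-$ and using $N_++N_-=2$, we obtain \eqref{eq:low} with $V$ replaced by
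\[
Q:=(1+\gamma)m\lambda^2+(1+m)w|\lambda|a+\Big(1+\frac{\gamma m}K\Big)a^2 .
\]
It remains to prove $Q\leq V$. We have
\[
V-Q=\tau p_1\lambda^2-(2+d)w|\lambda|a+\frac{p_2}\tau a^2,\qquad p_1:=1-\frac{(1+\gamma)d}\tau,\quad p_2:=1+\gamma-\frac{\gamma m\tau}K .
\]
If $\sigma=0$, then $d=0$, $p_1=1$ and $p_2\geq1$, so $V\geq Q$. We claim that this quadratic form is positive definite if $\sigma\neq0$. Let $\ell:=\sinh^2T\in(0,K]$, so that $w^2=\frac{1-\ell/K}{1+\ell}$, and let $C:=\cosh\frac{2T}3$. Since $s\leq\frac13$, we have $m\leq2C-C^{-1}\leq e^{2T/3}$. Moreover $2\ell=4C^3-3C-1$, which gives
\[
1+\frac43\ell-(2C-C^{-1})^2=\frac{(C-1)^2(2C+1)(4C^2-3)}{3C^2}\geq0 .
\]
It follows that
\begin{equation}\label{eq:mbounds}
\ell\geq\tfrac32d+\tfrac34d^2,\qquad m^3\leq4\cosh^2T\leq4(1+K).
\end{equation}
Put $p:=1-\min\{\frac d8,\frac12\}$. The difference $p(1+\frac32d+\frac34d^2)-(1+\frac d2)^2$ equals $\frac d{32}(12+10d-3d^2)$ for $d\leq4$ and $\frac18(d^2-2d-4)$ for $d\geq4$, so it is nonnegative. Hence $(1-\frac\ell K)p\geq w^2(1+\frac d2)^2$. It is thus enough to check that $p_1,p_2>0$ and $p_1p_2>(1-\frac\ell K)p$. Recall that $\gamma\leq\frac18$.
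\begin{itemize}
\item If $\tau\leq30$, then \eqref{eq:mbounds} gives $d<4$ and $(1+\gamma)d<\ell$. Thus $p_1>1-\frac\ell K\geq0$ and $p_2=1-\gamma d\geq p$.
\item If $\tau>30$, let $L:=K/\tau=\frac49\tau>13$. Then $m^3\leq4+9L^2\leq L^3$. Thus $p_2\geq1$ and $p_1\geq1-\frac d{2L}\geq p$.
\end{itemize}
This proves the claim and \eqref{eq:low}.

Suppose that equality holds and that $\lambda$ is a nonzero constant. Then $V=Q$ on $M_\psi$, which forces $\sigma=0$ and $a\neq0$ there. Equality in \eqref{eq:Dchi} then gives $|v|=1$, that is, $\psi_-\in TM\cdot\psi_+$.
\end{proof}

\subsection{Dimensions eight and higher}
Let $\psi\not\equiv0$ solve \eqref{eq:main}, so that $\delta=(\lambda+\hat A)\varphi$. On $M_\psi$ we introduce the Dirac current $j$ of $\varphi$ and some related quantities:
\[
j_k:=(\hat e_k\varphi,\varphi),\quad u:=|j|^2\leq1,\quad \Phi:=(\hj-u)\varphi,\quad v_k:=(\rho_k,\Phi),\quad z_k:=(e_k\cdot\zeta,\Phi).
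\]
The spinor $\Phi$ is the gradient of $\frac14u$, seen as a function on the unit sphere of the fibre. Up to an affine change, this function is the isoparametric quartic of Ferus, Karcher and M\"unzner \cite{FKM}. Its Hessian is given, for $\chi,\chi'\perp\varphi$, by
\begin{equation}\label{eq:H}
H(\chi,\chi'):=2\sum_l(\hat e_l\varphi,\chi)(\hat e_l\varphi,\chi')+((\hj-u)\chi,\chi'),\qquad H(\chi,\chi)\geq-2|\chi|^2 .
\end{equation}

\begin{lemma}\label{l:second}
We have $v=\frac14\nabla u$ and
\[
\dv(v+z)=\sum_kH(\rho_k,\rho_k+e_k\cdot\zeta)+2(1-s)g(b,v+z).
\]
\end{lemma}

\begin{proof}
The function $u$ of $\varphi$ is $\mathrm{Spin}_n$-invariant and $\Omega_k\in\mathfrak{spin}_n$. Hence $\Phi\perp\Omega_k\varphi$, which gives $v=\frac14\nabla u$. For the same reason, the differential $\Phi'$ of the map $\varphi\mapsto\Phi$ satisfies $\Phi'(\Omega_k\varphi)=\Omega_k\Phi$. For $\chi,\chi'\perp\varphi$ we have $(\Phi'(\chi),\chi')=H(\chi,\chi')$ and $(\Phi'(\chi),\varphi)=-(\Phi,\chi)$. By \eqref{eq:decomp},
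\[
\nabla_k\Phi=\Phi'(\rho_k)-s\,\Omega_k\Phi,\qquad\Xi_k=\rho_k+e_k\cdot\zeta+(1-s)\Omega_k\varphi-b_k\varphi .
\]
In particular $(\Xi_k,\Phi)=v_k+z_k$. As $H$ is symmetric, $\sum_kH(\rho_k,\Omega_k\varphi)=\sum_k(\rho_k,\Omega_k\Phi)=g(b,v+z)$, and so
\[
\sum_k(\Xi_k,\Phi'(\rho_k))=\sum_kH(\rho_k,\rho_k+e_k\cdot\zeta)+(1-s)g(b,v+z)+g(b,v).
\]
From $\sum_ke_k\cdot\Xi_k=-(n-1)D\varphi$ and $(D\varphi,b\cdot\Phi)=-g(b,z)$ we get
\[
\sum_k(\Xi_k,\Omega_k\Phi)=-(n-1)g(b,z)+g(b,v+z).
\]
Inserting both identities into \eqref{eq:SL} and using $\Phi\perp\varphi$ proves the lemma.
\end{proof}

The parity of $n$ enters through the following algebraic fact.

\begin{lemma}\label{l:parity}
Let $n$ be even and $P_{kl}:=(e_k\cdot\zeta,\hat e_l\varphi)$. Then $|P|^2:=\sum_{k,l}P_{kl}^2\leq(n-2u)|\zeta|^2$.
\end{lemma}

\begin{proof}
By the Clifford relations, $P=c\,\mathrm{Id}+P_0$, where $c:=(\zeta,i\varphi)$ and $P_0$ is skew-symmetric. As $n$ is even, every eigenvalue of $P^TP=c^2-P_0^2$ has even multiplicity. All of them are at most $|\zeta|^2$ by the Cauchy-Schwarz inequality. Let $\nu$ be a unit vector with $j=|j|\nu$. Since $X\cdot\zeta\perp\varphi$, we have
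\[
g(X,P\nu)=(X\cdot\zeta,(\hat\nu-|j|)\varphi)\leq|X||\zeta|\sqrt{1-u}
\]
for all $X$. Hence the smallest eigenvalue, which occurs at least twice, is at most $(1-u)|\zeta|^2$.
\end{proof}

\begin{proposition}\label{p:high}
Let $n\geq8$ be even and let $\psi\not\equiv0$ solve \eqref{eq:main}. For $\alpha,\beta>0$ with $\alpha+\beta=1$, put
\[
V:=\frac{\lambda^2}\alpha+\frac{a^2}\beta,\qquad R:=V-|\delta|^2=\alpha\beta\Big|\frac\lambda\alpha\varphi-\frac1\beta\hat A\varphi\Big|^2,\qquad f_1:=\big(e^{su/4}|\psi|\big)^{1-s}.
\]
Then $f_1$, extended by zero, lies in $H^1(M)$ and
\begin{equation}\label{eq:high}
\E(f_1)\leq(1-s)\int_{M_\psi}\Big(V+\frac9{28}\frac{(\alpha-\beta)^2}{\alpha\beta}R\Big)f_1^2\,d\mu_g .
\end{equation}
If equality holds, then $R=0$, $|P|^2=(n-2u)|\zeta|^2$ and $\rho_k=-s\Theta_k^\perp$ on $M_\psi$. Here $\Theta_k^\perp$ is the component orthogonal to $\varphi$ of $\Theta_k:=\sum_lP_{kl}\hat e_l\varphi-ij_k\zeta$.
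\end{proposition}

\begin{proof}
We abbreviate
\[
Z:=|\zeta|^2,\qquad m:=(\hj\zeta,\zeta),\qquad r^2:=1-u,\qquad t:=g(A,j),
\]
and we use $sn=1+s$ and $s(n-2)=1-s$ freely. We apply Lemma \ref{l:integrate} with $F=e^{su/4}|\psi|$ and $W=b-s(v+z)$, for which $G=B-sz$ is bounded. By Lemmas \ref{l:riccati} and \ref{l:second},
\[
\frac S4+\dv W-(1-s)|W|^2=Z-|\rho|^2-s\sum_kH(\rho_k,\rho_k+e_k\cdot\zeta)-s^2(1-s)|v+z|^2 .
\]
We discard the last term. It then suffices to bound from above
\begin{equation}\label{eq:U}
U:=(1-s)|\delta|^2+I-2s(1-s)g(B,z)+s^2(1-s)|z|^2,
\end{equation}
where $I:=sZ-|\rho|^2-s\sum_kH(\rho_k,\rho_k+e_k\cdot\zeta)$.\\

\emph{Step 1: eliminating $\rho$.} From $\hj\,e_k\cdot=-e_k\cdot\hj-2ij_k$ we get, for $\chi\perp\varphi$,
\[
H(\chi,e_k\cdot\zeta)=\big(\chi,\,2\Theta_k-e_k\cdot(\hj+u)\zeta\big).
\]
Using $\zeta\perp TM\cdot\varphi$ and $z=Pj$, we compute
\[
\sum_k(\Theta_k,e_k\cdot\zeta)=|P|^2+m,\qquad\sum_k|\Theta_k|^2=|P|^2+uZ,\qquad(\Theta_k,\varphi)=z_k+cj_k ,
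\]
with $c=(\zeta,i\varphi)$ as before. Also $|z+cj|\geq|z|$, because $g(z,j)=cu$. Let $\rho_k':=\rho_k+se_k\cdot\zeta$ and $\Upsilon_k:=e_k\cdot\zeta-\Theta_k^\perp$. Then $\rho'_k\perp\varphi$ and $\sum_ke_k\cdot\rho_k'=-s\zeta$. The preceding formulas yield
\begin{align*}
|\rho|^2&=\sum_k|\rho_k'|^2+(s-s^2)Z,\\
\sum_kH(\rho_k',e_k\cdot\zeta)&=-2\sum_k(\rho_k',\Upsilon_k)+s\big((2-u)Z-m\big),\\
\sum_kH(e_k\cdot\zeta,e_k\cdot\zeta)&=2|P|^2-(n-2)m-nuZ,\\
\sum_k|\Upsilon_k|^2&\leq(n+u)Z-|P|^2-2m-|z|^2 .
\end{align*}
We expand
\[
H(\rho_k,\rho_k+e_k\cdot\zeta)=H(\rho_k',\rho_k')+(1-2s)H(\rho_k',e_k\cdot\zeta)-s(1-s)H(e_k\cdot\zeta,e_k\cdot\zeta),
\]
bound the first term by \eqref{eq:H} and complete the square in $\rho'$. As $\rho_k'-s\Upsilon_k=\rho_k+s\Theta_k^\perp$, this gives
\begin{equation}\label{eq:square}
I\leq s^2I_0-(1-2s)\sum_k|\rho_k+s\Theta_k^\perp|^2,
\end{equation}
where
\begin{align*}
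I_0&:=Z+(1-2s)\big((n-2+2u)Z-|P|^2-m-|z|^2\big)+(1-s)\big(2|P|^2-(n-2)m-nuZ\big)\\
&\phantom{:}=|P|^2-(n-2)Z+(n-2-s)(Z-m)+(n-3+3s)r^2Z-(1-2s)|z|^2 .
\end{align*}
Now $|P|^2-(n-2)Z\leq2r^2Z$ by Lemma \ref{l:parity}. Furthermore $|z|^2\leq|\Phi|^2Z\leq r^2Z$ and $Z-m\geq(1-|j|)Z\geq\frac12r^2Z$. Therefore \eqref{eq:U} and \eqref{eq:square} imply
\begin{equation}\label{eq:U2}
U\leq(1-s)|\delta|^2+s(1-s)\big((1+r^2)Z-m-2g(B,z)\big)+s^2\big(1+\tfrac72s\big)r^2Z .
\end{equation}

\emph{Step 2: using the equation.} Since $\lambda+\hat A$ is Hermitian, $(\delta,i\varphi)=0$, which means that $c=g(j,B)$. Expanding $\delta=B\cdot\varphi+\zeta$, we then find
\[
(\hj\delta,\delta)=m+2g(B,z)-u|B|^2-2c^2\leq m+2g(B,z).
\]
Expanding $\delta=(\lambda+\hat A)\varphi$ instead gives
\[
|\delta|^2=\lambda^2+2\lambda t+a^2,\qquad(\hj\delta,\delta)=(\lambda^2-a^2)u+2\lambda t+2t^2 .
\]
As $Z\leq|\delta|^2$, we deduce
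\[
(1+r^2)Z-m-2g(B,z)\leq(1+r^2)|\delta|^2-(\hj\delta,\delta)=2\big(a^2-t^2+r^2\lambda^2+r^2\lambda t\big).
\]
Because $s\leq\frac17$, we have $s(1+\frac72s)\leq\frac14(1-s)$. Thus \eqref{eq:U2} becomes
\begin{equation}\label{eq:U3}
\frac U{1-s}\leq V-R+s\Big(2\big(a^2-t^2+r^2\lambda^2+r^2\lambda t\big)+\frac14r^2|\delta|^2\Big).
\end{equation}

\emph{Step 3: absorbing the error.} With $\tau:=\beta/\alpha$ we can write
\[
\tau R=a^2-t^2+(\tau\lambda-t)^2=\tau^2r^2\lambda^2+|A-\tau\lambda j|^2 .
\]
Hence $r^2a^2\leq a^2-t^2\leq\tau R$ and $r^2\lambda^2\leq R/\tau$. It follows that $r^2\lambda t\leq|j|r^2|\lambda|a\leq|j|R$. In particular $r^2\lambda t\leq R$, and this is strict whenever $R>0$, since either $r=0$ or $|j|<1$. As $\tau+2+\tau^{-1}=\frac1{\alpha\beta}$, the large bracket in \eqref{eq:U3} is at most $(\frac9{4\alpha\beta}-2)R$. Finally
\[
\frac17\Big(\frac9{4\alpha\beta}-2\Big)-1=\frac9{28}\frac{(\alpha-\beta)^2}{\alpha\beta},
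\]
which proves \eqref{eq:high}. If \eqref{eq:high} is an equality, then so is each pointwise estimate made on $U$. The three stated conditions come from Step 3, Lemma \ref{l:parity} and \eqref{eq:square} respectively.
\end{proof}

\section{Eigenvalue estimates and their limiting case}\label{s:estimates}

In this section, we prove the improved magnetic Hijazi and B\"ar inequalities.

\begin{theorem}\label{t:main}
Let $(M^n,g)$ be a closed connected Riemannian spin manifold of even dimension $n\geq4$ with $Y(M,[g])>0$, and let $\eta\in\Omega^1(M,\RR)$. Then every eigenvalue $\lambda^\eta$ of $D^\eta$ satisfies
\begin{equation}\label{eq:thm}
|\lambda^\eta|\Vol(M,g)^{\frac1n}\geq\sqrt{\frac n{4(n-1)}Y(M,[g])}-\frac{\sqrt{n(n-2)}}{n-1}\,\|\eta\|_{L^n}.
\end{equation}
If $n\geq8$ and $\|\eta\|_{L^n}\geq|\lambda^\eta|\Vol(M,g)^{\frac1n}$, the stronger estimate
\begin{equation}\label{eq:thm2}
|\lambda^\eta|\Vol(M,g)^{\frac1n}\geq\sqrt{\frac{n-1}{4(n-2)}Y(M,[g])}-\|\eta\|_{L^n}
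\end{equation}
holds. For $\eta\not\equiv0$, inequality \eqref{eq:thm} is an equality if and only if the following two conditions are fulfilled.
\begin{enumerate}
\item $\lambda^\eta=0$, the form $\eta$ has no zero, and $\overline g:=\frac4{(n-1)^2}|\eta|^2g$ is a Yamabe metric.
\item $(M,\overline g)$ carries a parallel unit vector field $\theta$ with $\eta(\theta)=0$ and a unit spinor field $\varphi$ such that, with respect to $\overline g$ and for all $X\in TM$,
\begin{equation}\label{eq:limit}
\nabla_X\varphi=-\frac12\big(X-\overline g(X,\theta)\theta\big)\cdot\varphi,\qquad i\eta\cdot\varphi=-\frac{n-1}2\varphi .
\end{equation}
\end{enumerate}
In that case the universal cover of $(M,\overline g)$ is the product of $\RR$ with an Einstein Sasakian manifold whose Reeb form is $\pm\frac2{n-1}\eta$.
\end{theorem}

For $\eta=0$, \eqref{eq:thm} is Hijazi's inequality, and for $Y(M,[g])=0$ it holds trivially.

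\begin{proof}
We prove the two inequalities for any nontrivial solution $\psi$ of \eqref{eq:main} with a Lipschitz function $\lambda$. Put
\[
x:=\|\lambda\|_{L^n},\qquad y:=\|A\|_{L^n},\qquad\Lambda:=\sqrt{\tfrac n{4(n-1)}Y(M,[g])}.
\]
Then \eqref{eq:thm} reads $\Lambda\leq x+c_ny$ and \eqref{eq:thm2} reads $\Lambda\leq c_n(x+y)$. When Lemma \ref{l:holder} is applied to a function $(1-s)V$, its conclusion is $\Lambda^2\leq c_n^2\|V\|_{L^{n/2}}$. If $y=0$, then \eqref{eq:basic} gives $\Lambda\leq x$, so we assume $y>0$.\\

\emph{The estimate for $n\in\{4,6\}$.} If $x=0$, we may take $\psi$ to be a half-spinor by \eqref{eq:chiral}. Then $\zeta=0$ by \eqref{eq:pure}, and \eqref{eq:basic0} becomes
\begin{equation}\label{eq:purezero}
\E(f_0)\leq\int_{M_\psi}\big((1-s)a^2-|\rho|^2\big)f_0^2\,d\mu_g ,
\end{equation}
whence $\Lambda\leq c_ny$. If $x>0$, we apply Proposition \ref{p:low} with $\tau=\frac y{c_nx}$. Then $\|V\|_{L^{n/2}}\leq(\frac x{c_n}+y)^2$, and $\Lambda\leq x+c_ny$ follows.

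Equality is impossible for a constant $\lambda\neq0$. Indeed, by the last part of Proposition \ref{p:low}, the spinor $\psi_+$ would be admissible with $\zeta=0$ and $|D\psi_+|\leq(|\lambda|+a)|\psi_+|$. Then \eqref{eq:basic} would give $\Lambda\leq c_n(x+y)<x+c_ny$.\\

\emph{The estimate for $n\geq8$ and $y\geq x$.} Let $\varepsilon:=\frac{y-x}{2y}$, $A':=(1-\varepsilon)A$ and $w:=|\lambda|+\varepsilon a$. Then $|(D-\hat A')\psi|\leq w|\psi|$, and the $L^n$-norms of $w$ and $A'$ are at most $\frac{x+y}2$. Lemma \ref{l:trade} provides $\psi'\not\equiv0$ with $D\psi'=\mu w\psi'+\hat A'\psi'$ and $|\mu|\leq1$. Proposition \ref{p:high}, applied to $\psi'$ with $\alpha=\beta=\frac12$, gives
\begin{equation}\label{eq:balanced}
\E(f_1)\leq(1-s)\int_M2\big(\mu^2w^2+|A'|^2\big)f_1^2\,d\mu_g\leq(1-s)\int_M2\big(w^2+|A'|^2\big)f_1^2\,d\mu_g .
\end{equation}
Hence $\Lambda\leq c_n(x+y)$. This is \eqref{eq:thm2}, and it implies \eqref{eq:thm}, strictly unless $x=0$.\\

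\emph{The estimate for $n\geq8$ and $y<x$.} We use Proposition \ref{p:high} for $\psi$ itself, with $\alpha=\frac x{x+y}$ and $\beta=\frac y{x+y}$, so that $\|V\|_{L^{n/2}}\leq(x+y)^2$. By \eqref{eq:basic},
\[
\E(f_0)\leq\frac{n-1}n\int_{M_\psi}(V-R)f_0^2\,d\mu_g .
\]
We multiply this by $\alpha-\beta$ and add $2\beta$ times \eqref{eq:high}. Since $f_0^2\leq f_1^2\leq e^{1/14}f_0^2$ and $\frac9{14}e^{1/14}<1$, the total coefficient of $R$ is nonpositive. We are left with
\begin{align*}
(\alpha-\beta)\E(f_0)+2\beta\E(f_1)&\leq\frac{n-1}n\int_MV\big((\alpha-\beta)f_0^2+2\beta(1-s^2)f_1^2\big)d\mu_g\\
&\leq\frac{n-1}n(1-2\beta s^2)\int_MV\big((\alpha-\beta)f_0^2+2\beta f_1^2\big)d\mu_g ,
\end{align*}
where the second step uses $f_0\leq f_1$. By Lemma \ref{l:holder}, $\Lambda^2\leq(1-2\beta s^2)(x+y)^2\leq(x+c_n^2y)^2$. Thus \eqref{eq:thm} holds strictly.\\

\emph{The limiting case.} Assume that \eqref{eq:thm} is an equality with $\eta\not\equiv0$. We have seen that $\lambda^\eta=0$. Equality then holds in Lemma \ref{l:holder} for the function $(1-s)a^2$, applied to \eqref{eq:purezero} resp.\ \eqref{eq:balanced}. In particular $a>0$ everywhere. The existence of a zero mode and the norm $\|\eta\|_{L^n}$ are conformally invariant, so we may replace $g$ by $\overline g$ and repeat the argument. Now $a=\frac{n-1}2$. By Lemma \ref{l:holder}, the test function is constant, $g$ is a Yamabe metric and $S=4(1-s)a^2=(n-1)(n-2)$. We put $\xi:=A/a$.

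Let first $n\geq8$. Equality in \eqref{eq:balanced} gives $|\mu|=1$, and after replacing $\psi'$ by $\omega\cdot\psi'$ if necessary we have $\mu=1$. For $\varphi=\psi'/|\psi'|$, the condition $R=0$ says that $\hat\xi\varphi=\varphi$. Hence $j=\xi$ and $u=1$, so $|\psi'|$ is constant, $b=0$ and $\zeta=a\varphi$. The matrix $P$ is skew-symmetric, annihilates $\xi$, has operator norm at most $a$, and satisfies $|P|^2=(n-2)a^2$. Its kernel is therefore spanned by $\xi$ and a unit vector $\theta\perp\xi$. On the orthogonal complement $\mathcal H$ of this kernel, $JX:=\frac1a\sum_{k,l}X_kP_{kl}e_l$ is an orthogonal complex structure. For $X\in\mathcal H$ we have $(X\cdot\varphi,iJX\cdot\varphi)=|X|^2$, hence $X\cdot\varphi=iJX\cdot\varphi$. Together with $\xi\cdot\varphi=-i\varphi$, this turns $\rho_k=-s\Theta_k^\perp$ into the first equation of \eqref{eq:limit}.

Writing $\omega$ in a frame adapted to $J,\theta,\xi$, we see that $\omega\cdot\varphi=\pm\theta\cdot\varphi$. We choose the sign of $\theta$ so that $\omega\cdot\varphi=\theta\cdot\varphi$, which makes $\theta$ a smooth global vector field. With $X':=X-g(X,\theta)\theta$, differentiation gives
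\[
\nabla_X\theta\cdot\varphi=-\frac12(\omega-\theta)\cdot X'\cdot\varphi=\frac12X'\cdot(\omega-\theta)\cdot\varphi=0,
\]
so $\theta$ is parallel.

Let now $n\in\{4,6\}$. Equality in \eqref{eq:purezero} yields a unit half-spinor $\phi$ and a unit vector field $\theta=b/a$ with
\[
\hat\xi\phi=\theta\cdot\phi,\qquad D\phi=a\,\theta\cdot\phi,\qquad\nabla_X\phi=-\frac12\big(X\cdot\theta\cdot{}+g(X,\theta)\big)\phi .
\]
The first relation implies $\theta\perp\xi$, and \eqref{eq:riccati} gives $\dv\theta=0$. Differentiating once more, we get $D^2\phi=a\,d\theta\cdot\phi+a^2\phi$ and $\nabla^*\nabla\phi=\frac12d\theta\cdot\phi+\frac{n-1}4\phi$. Hence $d\theta\cdot\phi=0$. For $n=4$, this means that the exact form $d\theta$ is self-dual or anti-self-dual, according to the chirality of $\phi$, so it vanishes. For $n=6$, note that $\phi$ is parallel for the metric connection $\nabla_XY+g(X,Y)\theta-g(\theta,Y)X$. So is the two-form $\Omega(X,Y):=(iX\cdot Y\cdot\phi,\phi)$, which is nondegenerate because $\phi$ is pure. It follows that $d\Omega=2\theta\wedge\Omega$, hence $d\theta\wedge\Omega=0$, and again $d\theta=0$. In both dimensions $\theta$ is thus harmonic and $\nabla_\theta\theta=0$. The Ricci identity gives
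\[
\frac12\mathrm{Ric}(\theta)\cdot\phi=D(\nabla_\theta\phi)-\nabla_\theta D\phi-\sum_ke_k\cdot\nabla_{\nabla_k\theta}\phi=-a\nabla_\theta\theta\cdot\phi+\frac12d\theta\cdot\theta\cdot\phi=0,
\]
and $\theta$ is parallel by Bochner's formula. The spinor $\varphi:=\frac1{\sqrt2}(\phi+\theta\cdot\phi)$ then satisfies \eqref{eq:limit}.

Conversely, assume (1) and (2). Applying the Ricci identity to \eqref{eq:limit} gives $\mathrm{Ric}_{\overline g}=(n-2)(\overline g-\theta\otimes\theta)$. Hence $Y(M,[g])=(n-1)(n-2)\Vol(M,\overline g)^{2/n}$, while $\|\eta\|_{L^n}=\frac{n-1}2\Vol(M,\overline g)^{1/n}$. So \eqref{eq:thm} is an equality. Finally, the universal cover splits as $\RR\times N$ with $N$ Einstein. Along $N$ we have $\nabla_X\varphi=-\frac12X\cdot\varphi$ and $i\xi\cdot\varphi=\varphi$ for $\xi=-\frac2{n-1}\eta$. These two equations imply that $\xi$ is the Reeb field of a Sasakian structure, by the computation in the proof of \cite[Theorem 3.2]{BGH}.
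\end{proof}

The estimate for zero modes extends to rough potentials and to Euclidean space. We denote by $S_n=\frac{n(n-2)}4\Vol(\Sph^n)^{2/n}$ the Sobolev constant.

\begin{corollary}\label{c:zero}
Let $n\geq4$ be even, let $\eta\in L^n$, and assume that $D^\eta\psi=0$ has a nontrivial weak solution $\psi\in L^{\frac{2n}{n-1}}$. Then
\[
\|\eta\|_{L^n}^2\geq\frac{n-1}{4(n-2)}Y(M,[g])\quad\text{on a closed manifold }M,\qquad\|\eta\|_{L^n}^2\geq\Big(\frac{n-1}{n-2}\Big)^2S_n\quad\text{on }\RR^n .
\]
\end{corollary}

\begin{proof}
Let $M$ be closed. We may assume $Y(M,[g])>0$. Given $\varepsilon>0$, choose a smooth $A'$ such that $w:=|A-A'|$ has $\|w\|_{L^n}<\varepsilon$. If $T=D-\hat A'$ has a kernel, then $\Lambda\leq c_n\|A'\|_{L^n}$. Otherwise $T^{-1}$ is bounded from $L^{\frac{2n}{n+1}}$ to $L^{\frac{2n}{n-1}}$, so the $L^2$-operator norm of $w^{1/2}T^{-1}w^{1/2}$ depends continuously on $w\in L^n$. As in Lemma \ref{l:trade}, this norm is at least $1$. The same is then true for a smooth $w'\geq0$ close to $2w$, with $\|w'\|_{L^n}<2\varepsilon$. We obtain a nontrivial solution of $D\psi'=\mu w'\psi'+\hat A'\psi'$ with $|\mu|\leq1$, and the proof of Theorem \ref{t:main} gives $\Lambda\leq2\varepsilon+c_n\|A'\|_{L^n}$. Letting $\varepsilon\to0$ proves the first inequality.

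Stereographic projection preserves the norms of $\eta$ and $\psi$, and carries a solution on $\RR^n$ to a solution on $\Sph^n$ minus a point. The equation holds weakly across that point, since a point has zero $W^{1,\frac{2n}{n+1}}$-capacity. We conclude with $Y(\Sph^n)=\frac{4(n-1)}{n-2}S_n$.
\end{proof}

\begin{remark}\rm
The bound of \cite{FL2} on $\RR^n$ is $\frac n{n-2}S_n$, which is smaller by the factor $c_n^2$. The constant in Corollary \ref{c:zero} is the best one valid for all closed manifolds of dimension $n$. We do not determine the best constant in the single conformal class of $\Sph^n$, or equivalently on $\RR^n$.
\end{remark}

We now turn to surfaces. The bound $|\lambda^\eta|\geq\sqrt{2\pi\chi(M)/\mathrm{Area}(M)}-\|\eta\|_{L^\infty}$ of \cite[Theorem 3.2]{BGH} carries information only on the sphere, where it can be replaced by the following.

\begin{theorem}\label{t:surface}
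Let $g$ be any metric on $\Sph^2$ and $\eta\in\Omega^1(\Sph^2,\RR)$. Then every eigenvalue $\lambda^\eta$ of $D^\eta$ satisfies
\begin{equation}\label{eq:surface}
(\lambda^\eta)^2\mathrm{Area}(\Sph^2,g)\geq\sup_{\kappa>0}\frac{4\pi\kappa\tanh\kappa-\|\eta\|_{L^2}^2}{\sinh^2\kappa}>0 .
\end{equation}
For every prescribed value of $\|\eta\|_{L^2}$, equality is attained by some pair $(g,\eta)$.
\end{theorem}

\begin{proof}
Let $\psi$ be an eigenspinor for $\lambda=\lambda^\eta$, and put $u_\pm:=|\psi_\pm|$ and $\sigma:=(u_+^2-u_-^2)/|\psi|^2$. Let $b_\pm$ and $B_\pm=b_\pm+\nabla\log u_\pm$ be the vector fields which \eqref{eq:decomp} associates with $\psi_\pm$ on $\{u_\pm\neq0\}$. The half-spinor bundles have rank one, so $\zeta=0$ for both. As $s=1$, Lemma \ref{l:riccati}, which is local, gives $\frac S4+\dv b_\pm\leq0$. Fix $\kappa>0$ and define on $M_\psi$
\[
\vartheta(\sigma):=\frac12+\frac{\operatorname{artanh}(\sigma\tanh\kappa)}{2\kappa},\qquad W:=\vartheta\,b_++(1-\vartheta)b_- .
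\]
Since $\vartheta(-1)=0$, $\vartheta(1)=1$ and $u_\pm^2b_\pm$ extends smoothly, $W$ is smooth on $M_\psi$. Let $F:=e^{h(\sigma)}|\psi|$, where $h$ is a primitive of the smooth function $(\vartheta-\frac{1+\sigma}2)/(1-\sigma^2)$ on $[-1,1]$.

Where $u_+u_-\neq0$, put $T:=\log(u_+/u_-)$. Then $\sigma=\tanh T$, and $|B_\pm|\leq a+|\lambda|e^{\mp T}$ by \eqref{eq:chiral}. Hence $W+\nabla\log F=\vartheta B_++(1-\vartheta)B_-$ is bounded. Moreover
\[
\frac{d\vartheta}{dT}=\frac{\sinh\kappa\cosh\kappa}{2\kappa(\sinh^2\kappa+\cosh^2T)},
\]
and the Cauchy-Schwarz inequality yields
\[
\frac S4+\dv W\leq\frac{d\vartheta}{dT}\,g(\nabla T,B_+-B_--\nabla T)\leq\frac{d\vartheta}{dT}\,(a+|\lambda|\cosh T)^2\leq\frac{\lambda^2\sinh^2\kappa+a^2}{2\kappa\tanh\kappa}.
\]
On an open subset of $M_\psi$ where $u_\mp$ vanishes identically we have $W=b_\pm$ and $|B_\pm|\leq a$. By continuity, the outer inequality and the bound on $W+\nabla\log F$ therefore hold on all of $M_\psi$. The zero set of $\psi$ is discrete \cite{Baer99}. Lemma \ref{l:integrate} and the Gau\ss{}-Bonnet theorem now give
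\begin{equation}\label{eq:kappa}
\lambda^2\mathrm{Area}(\Sph^2,g)\sinh^2\kappa+\|\eta\|_{L^2}^2\geq4\pi\kappa\tanh\kappa ,
\end{equation}
which is \eqref{eq:surface}. The round sphere with $\eta=0$ attains equality. For the other values of $\|\eta\|_{L^2}$, see Section \ref{ss:revolution}.
\end{proof}

\begin{remark}\rm
Let $x=|\lambda^\eta|\mathrm{Area}(\Sph^2,g)^{1/2}$ and $y=\|\eta\|_{L^2}>0$. Choosing $\sinh^2\kappa=y/x$ in \eqref{eq:kappa} and using $\kappa>\tanh\kappa$, we get $x+y>\sqrt{4\pi}$. This already implies the magnetic B\"ar inequality of \cite{BGH}. Theorem \ref{t:surface} also quantifies the absence of zero modes on $\Sph^2$ shown in \cite[Proposition 3.4]{BGH}.
\end{remark}

\section{Computations on examples}\label{s:examples}

In this section, we exhibit eigenspinors which achieve equality in the above estimates.

\subsection{Hopf manifolds}
Let $n\geq4$ be even and let $M=(\RR/L\mathbb Z)\times\Sph^{n-1}$ carry the product metric and the spin structure which is trivial along the circle, compare \cite{JB1}. For $L\leq2\pi/\sqrt{n-2}$, this metric is a Yamabe metric \cite{Schoen}, so that $Y(M,[g])=(n-1)(n-2)\Vol(M,g)^{2/n}$. The sphere $\Sph^{n-1}$ has a $-\frac12$-Killing spinor $\phi$ with $i\xi\cdot\phi=\phi$, where $\xi$ is a unit Hopf field \cite{FK}. We identify $\Sigma M$ with two copies of $\Sigma\Sph^{n-1}$, on which $X\in T\Sph^{n-1}$ acts by $(X\cdot)\oplus(-X\cdot)$. Then $\varphi=(\phi,0)$ satisfies $D\varphi=\frac{n-1}2\varphi$. For $\eta=-t\xi$ with $0\leq t\leq\frac{n-1}2$, it is an eigenspinor of $D^\eta$ with eigenvalue $\lambda^\eta=\frac{n-1}2-t$, and
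\[
|\lambda^\eta|\Vol(M,g)^{\frac1n}+\|\eta\|_{L^n}=\frac{n-1}2\Vol(M,g)^{\frac1n}=\sqrt{\frac{n-1}{4(n-2)}Y(M,[g])}.
\]
Thus \eqref{eq:thm2} is an equality for all $t\in[\frac{n-1}4,\frac{n-1}2]$, and \eqref{eq:thm} is an equality for $t=\frac{n-1}2$. Since \eqref{eq:thm} is also an equality on the round sphere with $\eta=0$, neither the coefficient of $|\lambda^\eta|$ nor that of $\|\eta\|_{L^n}$ can be lowered.

\subsection{Spheres of revolution}\label{ss:revolution}
We identify $\Sph^2$ minus its poles with the cylinder $\RR\times(\RR/2\pi\mathbb Z)$, with coordinates $(t,\phi)$ and flat metric $g_0=dt^2+d\phi^2$. The round metric is $g_0/\cosh^2t$. For $\kappa>0$ let
\[
N:=\sinh^2\kappa+\cosh^2t,\qquad p:=\frac{\sinh^2\kappa}N,\qquad q:=\frac{\cosh t}N,\qquad g:=q^2g_0,\qquad\eta:=-p\,d\phi .
\]
Both $g$ and $\eta$ extend smoothly to $\Sph^2$. Spinors for $g_0$ are $\mathbb C^2$-valued functions which are antiperiodic in $\phi$, and we may let $\partial_t$ and $\partial_\phi$ act by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-i\\-i&0\end{smallmatrix}\right)$. The functions $u_\pm:=e^{\pm t/2}N^{-1/2}$ satisfy
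\[
\pm u_\pm'+\big(\tfrac12-p\big)u_\pm=q\,u_\mp ,
\]
which says that $\psi:=e^{i\phi/2}(u_+,u_-)$ solves $D^\eta_{g_0}\psi=q\psi$. By conformal covariance, $q^{-1/2}\psi$ is an eigenspinor of $D_g^\eta$ with eigenvalue $1$. It has constant length, so its singularities at the poles are removable. Finally,
\[
\mathrm{Area}(\Sph^2,g)\sinh^2\kappa+\|\eta\|_{L^2}^2=2\pi\sinh^2\kappa\int_\RR\frac{dt}N=4\pi\kappa\tanh\kappa .
\]
Hence \eqref{eq:kappa}, and with it \eqref{eq:surface}, is an equality. As $\kappa$ runs through $(0,\infty)$, the number $\|\eta\|^2_{L^2}=2\pi\int_\RR p^2dt$ takes every positive value. This completes the proof of Theorem \ref{t:surface}.

\end{document}
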